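\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}

\begin{document}
\title[Rough multilinear Fourier integral operators]{The sharp range of orders for multilinear Fourier integral operators with rough amplitudes of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orders for which multilinear Fourier integral operators, with amplitudes that are only $L^p$ in the spatial variable, are globally bounded on products of Lebesgue spaces. Each frequency variable may have its own order and its own type in $[0,1]$, and all Lebesgue exponents in $[1,\infty]$ are allowed. Our conditions are necessary and sufficient for $p<\infty$, and sharp up to the boundary for $p=\infty$. The proof rests on estimates for linear operators on sets of prescribed shape, obtained with the help of o-minimal geometry.
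\end{abstract}
\maketitle

\section{Introduction and summary of the results}

Following the work of L.~Grafakos and M.~Peloso \cite{GP} on bilinear Fourier integral operators (FIOs), S.~Rodr\'iguez-L\'opez and W.~Staubach \cite{RS1,RS2} studied the operators
\[
T_a(f_1,\dots,f_N)(x)=\int_{\R^{Nn}}a(x,\xi_1,\dots,\xi_N)\prod_{j=1}^Ne^{\ii\varphi_j(x,\xi_j)}\widehat f_j(\xi_j)\,d\xi .
\]
The phases are strongly non-degenerate and of class $\Phi^2$ (see Section 2). The amplitude is measurable in $x$ and smooth in $\xi$. It belongs either to the product class $L^p_\Pi S^{\mathbf m}_{\boldsymbol\varrho}(n,N)$, defined by
\[
\|\partial_{\xi_1}^{\alpha_1}\cdots\partial_{\xi_N}^{\alpha_N}a(\cdot,\xi)\|_{L^p}\le C_\alpha\prod_j\langle\xi_j\rangle^{m_j-\varrho_j|\alpha_j|},\qquad 0\le\varrho_j\le1,
\]
or to $L^pS^m_\varrho(n,N)$, for which the right hand side is $C_\alpha\langle\xi\rangle^{m-\varrho|\alpha|}$. Throughout, $n\ge2$, $1\le p,q_j\le\infty$ and $\frac1r=\frac1p+\sum_j\frac1{q_j}$. We call an order $\mathbf m$ or $m$ \emph{admissible} if
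\[
\|T_a(f_1,\dots,f_N)\|_{L^r}\le C\prod_j\|f_j\|_{L^{q_j}},\qquad f_j\in\mathcal S,
\]
for every amplitude in the class and every choice of such phases.

Theorems A--D of \cite{RS1} give sufficient conditions for admissibility when $N=1$, when $N=2$, and when all $\varrho_j=1$. In the multilinear cases each $m_j$ has to pay the full loss of a linear estimate. The linear theory for $p=\infty$ is developed in \cite{DS,CIS}. For smooth amplitudes of type $(1,0)$, Rodr\'iguez-L\'opez, Rule and Staubach \cite{RRS1,RRS2} reached the order $-(n-1)\sum_j|\frac1{q_j}-\frac12|$, the sum of the orders of Seeger, Sogge and Stein \cite{SSS}. Kato, Miyachi and Tomita \cite{KMT} then showed, for bilinear multipliers of type $1$, that one can do better than this sum when $q_1<2<q_2$ and $n\ge3$. Related interactions between different frequencies occur in the spectral cluster estimates of Gan, Zhang and Zhu \cite{GZZ}.

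Here we find the admissible orders for arbitrary $N$, types and exponents. Put $\tau=(2\varrho-1)_+$. For $p\ge2$ and $k=0,\dots,n$ let
\[
\gamma(k)=\tfrac{n(1-\varrho)}2+\varrho\,\big(n-\max(k,1)\big)\big(\tfrac12-\tfrac1q\big)\qquad\text{if }q\ge2,
\]
and, if $q\le2$, let
\begin{equation}\label{gamma}
\begin{split}
\gamma(k)=\tfrac{n(1-\varrho)}q+\max\Big\{&\min(k,n-1)\Big[\tau\big(\tfrac1q-\tfrac12\big)+(\varrho-\tau)\big(\tfrac1q-\tfrac1{p'}\big)\Big],\\
&(k-1)\,\tau\big(\tfrac1q-\tfrac12\big)\Big\}.
\end{split}
\end{equation}
A subscript $j$ indicates that $(\varrho,q)=(\varrho_j,q_j)$.

\begin{thma}
Let $2\le p\le\infty$. The order $\mathbf m$ is admissible for $L^p_\Pi S^{\mathbf m}_{\boldsymbol\varrho}(n,N)$ if $m_j<-\gamma_j(n)$ for all $j$ and
\begin{equation}\label{condA}
\sum_{j\in J}\frac{m_j+\gamma_j(k)}{\varrho_j}<(n-k)\sum_{j\notin J}\frac1{q_j}
\end{equation}
for $k\in\{0,1,n-1\}$ and all non-empty $J\subset\{j:\varrho_j>0\}$. For $p<\infty$ these conditions are also necessary. For $p=\infty$ they are necessary with $\le$ in place of $<$.
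\end{thma}

The values $k=0,1,n-1$ correspond to concentration of the output near a point, a curve and a hypersurface. For $p\le2$ we use curved boxes with sides $2^{-s_i}$, where $0\le s_1\le\dots\le s_n$. For $t\ge0$ put
\[
w(t,s)=\frac{n(1-\varrho)t}{\min(p,q)}-\frac1q\sum_{i\le n}(s_i-\varrho t)_++w'(t,s),
\]
\[
w'=\begin{cases}(\frac12-\frac1q)g-b\,\big(g-(n-1)\tau t\big)_+,&q\ge2,\\[2pt]
\sum_{i<n}\big[(\frac1q-\frac12-c)(\tau t-s_i)_++c\,(\varrho t-s_i)_+\big],&q\le2,\end{cases}
\]
where $g=\sum_{i\ge2}\min(s_i,\varrho t)$ and
\begin{equation}\label{bc}
b=\min\big(\tfrac12-\tfrac1q,(\tfrac1p-\tfrac12)_+\big),\qquad c=\big(\tfrac1q-1+\min(\tfrac1p,\tfrac1q)\big)_+ .
\end{equation}

\begin{thmb}
Let $1\le p\le2$. The order $\mathbf m$ is admissible for $L^p_\Pi S^{\mathbf m}_{\boldsymbol\varrho}(n,N)$ if and only if
\[
\sum_j\big(m_jt_j+w_j(t_j,s)\big)<0
\]
for all $t\in[0,\infty)^N\setminus\{0\}$ and all $0\le s_1\le\dots\le s_n$.
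\end{thmb}

Since $w$ is homogeneous and piecewise linear, this amounts to finitely many linear inequalities for $\mathbf m$. For $\varrho=1$ it does not depend on $p$. So when all $\varrho_j=1$, the criterion of Theorem A holds for every $p\ge1$.

\begin{thmc}
Take all $\varrho_j=\varrho$, and let
\[
\Gamma=\max_{k\in\{0,1,n-1,n\}}\sum_j\gamma_j(k)\quad(p\ge2),\qquad
\Gamma=\max_{0\le u\le\varrho}\sum_jw_j\big(1,(0,u,\dots,u,\varrho)\big)\quad(p\le2).
\]
The order $m$ is admissible for $L^pS^m_\varrho(n,N)$ if $m<-\Gamma$. It is not admissible if $m>-\Gamma$, nor if $m=-\Gamma$ and $p<\infty$.
\end{thmc}

Consider, for example, $L^1\times L^\infty\to L^1$ with $p=\infty$. For $\varrho_1=\varrho_2=1$, \cite{RS1} requires $m_1,m_2<-\frac{n-1}2$, whereas the sharp region is
\[
m_1<-\tfrac{n-1}2,\qquad m_2<0,\qquad m_1+m_2<-\tfrac n2 .
\]
For $L^\infty S^m_\varrho(n,2)$, the condition $m<-\frac32n(1-\varrho)-(n-1)$ of \cite{RS1} becomes $m<-\frac32n(1-\varrho)-\frac12(\varrho(n-1)+\tau)$. For $N=2$, $\varrho=1$ and $p=\infty$, the number $-\Gamma$ is the order found in \cite{KMT}. We do not decide the boundary orders when $p=\infty$. In particular, our results do not contain the endpoint theorems for smooth amplitudes in \cite{RRS1,RRS2,KMT}.

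The idea of the proof is to attach side lengths to a level set of the output, and to estimate every linear factor on that same set. No curvature or rank condition is available, so we use o-minimality. This use of definable integrals is adapted from the stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ}. The polynomial approximation and the covering bounds follow Vitushkin and Yomdin \cite{YC}. We also use the familiar pigeonholing to uniform sets, and an $L^2$ argument in the manner of C\'ordoba \cite{Co}.

Section 2 contains the geometric preliminaries, and Section 3 describes the kernel of a localised FIO. The linear estimates are proved in Section 4. Sections 5 and 6 establish the sufficiency and the necessity of our conditions.

\section{Notation, definitions and preliminaries}

\subsection{Phase functions}
A real function $\varphi\in C^\infty(\R^n\times(\R^n\setminus0))$, positively homogeneous of degree one in $\xi$, is in $\Phi^2$ if $|\partial_\xi^\alpha\partial_x^\beta\varphi|\le C_{\alpha\beta}|\xi|^{1-|\alpha|}$ whenever $|\alpha|+|\beta|\ge2$. It is strongly non-degenerate if $\inf|\det\partial_x\partial_\xi\varphi|>0$. By the global inverse function theorem, the maps $x\mapsto\nabla_\xi\varphi(x,\xi)$ are then uniformly bi-Lipschitz. They differ from $\mathbf t(x):=\nabla_\xi\varphi(x,\mathbf e_n)$ by $O(1)$.

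We fix a small $\eps>0$, and $\Lambda\ge2$ denotes the largest frequency present. Constants in $\lesssim$ may depend on $\eps$. We write $X\la Y$ if $X\lesssim\Lambda^{C\eps}Y$ with $C$ independent of $\eps$. The ball of radius $h$ about the origin is $B_h$.

\subsection{Definable sets}
\emph{Definable} refers to the o-minimal structure $\R_{\rm an,exp}$ \cite{DMM}. Every definable object below is a member of one of finitely many definable families, depending only on $n$, $\eps$ and the bounds for the phases. All constants are uniform in these families.

We use the standard facts in \cite{vdD,DM}: $C^2$ cell decomposition, piecewise monotonicity, definable choice, the bound on the number of components, and the dimension theory of fibres and frontiers. We need two more.

\begin{itemize}
\item[(D1)] An absolutely convergent parametric integral of a semialgebraic function is definable as a function of the parameters \cite{CLR}, \cite[Theorem 1.3]{CM}.
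\item[(D2)] Up to a null set, a bounded definable subset of $\R^d$ is a disjoint union of $O(1)$ definable sets which, in suitable orthonormal coordinates, have the form $\{x'\in V',\ f_1(x')<x_d<f_2(x')\}$. Here $V'$ is open, $f_i\in C^1$ and $|\nabla f_i|\le C_d$ \cite{KP,Paw}.
\end{itemize}

Given a cubical grid, a \emph{grid plane} is the affine span of a face, of any dimension, of one of its cubes.

\begin{lem}\label{grid}
Let $A\subset\R^d$ be bounded and definable. The number of closed grid cubes meeting $A$ is at most a constant times the number of grid planes meeting $A$. Hence $A$ is covered by $O(\sum_Ih^{-|I|}|\pi_IA|)$ cubes of side $h$, where $\pi_I$ runs over the coordinate projections. In particular, if $\dim A\le k$ and $A$ has diameter at most $h'\ge h$, then $O((h'/h)^k)$ cubes suffice.
\end{lem}

\begin{proof}
For a cube meeting $A$, take a face $F$ of least dimension that meets $A$, and let $L$ be its span. Then $A\cap F$ lies in the relative interior of $F$, so it contains a component of $A\cap L$. There are $O(1)$ such components for each $L$. This proves the first claim. Averaging over translations of the grid gives the second.
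\end{proof}

A \emph{box} with sides $\kappa_1\ge\dots\ge\kappa_n$ is the image of $\prod_i(0,\kappa_i)$ under an injective definable $C^1$ map $\Theta$ with $\|D\Theta\|+\|(D\Theta)^{-1}\|\lesssim1$.

\begin{lem}\label{box}
Let $0<\eta<\frac12$. Up to a set of measure $O(\eta^{1/2})$, a definable set of diameter $O(1)$ is a disjoint union of $O(\log^n\frac1\eta)$ boxes whose sides are at least $\eta$.
\end{lem}

\begin{proof}
Apply (D2) and discard the part where $f_2-f_1<\eta$. Split $V'$ into the sets where $\kappa\le f_2-f_1<2\kappa$, with $\kappa$ dyadic, and decompose these by induction on the dimension. A parametrisation $\Theta'$ of a box in the base extends to
\[
\Theta(z',z_n)=\big(\Theta'(z'),\ (f_1+\kappa^{-1}z_n(f_2-f_1))(\Theta'(z'))\big),\qquad0<z_n<\kappa .
\]
Finally reorder the variables.
\end{proof}

\subsection{The shape of a set}

\begin{lem}\label{shape}
Every set $E_0$ of positive measure in a unit cube has a subset $E$ with $|E_0|\la|E|$, for which there are numbers $1\ge\ell_1\ge\dots\ge\ell_n>0$ with the following properties.
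\begin{itemize}
\item[(a)] $|E|=\ell_1\cdots\ell_n$.
\item[(b)] For some $h_1\in[\ell_2,\ell_1]$, $E$ is covered by $\ell_1/h_1$ cubes of side $h_1$.
\item[(c)] If $Z$ is definable, $\dim Z\le k\le n-1$, $\Lambda^{-1}\le\delta\le h\le1$, and $B$ is a ball of radius $h$, then
\[
|E\cap(Z+B_\delta)\cap B|\la\prod_{i\le k}\min(h,\ell_i)\prod_{i>k}\min(\delta,\ell_i).
\]
\end{itemize}
\end{lem}

We say that such a set $E$ has \emph{shape} $\ell$.

\begin{proof}
Take $O(1/\eps)$ dyadic scales, going from $1$ to below $\Lambda^{-1}$ with successive ratios about $\Lambda^{\eps}$. Pigeonhole from the finest scale to the coarsest, losing a factor $O(\log\Lambda)$ at each step. We obtain $E$ such that, at each of these scales $h$, the $\mathcal N(h)$ dyadic cubes meeting $E$ all contain a portion of measure comparable to $|E|/\mathcal N(h)$.

For $0\le k<n$ let $\mathfrak c_k=\min_h\mathcal N(h)h^k$, attained at $h_k$. Put $\mathfrak c_n=|E|$ and $\ell_k=\mathfrak c_k/\mathfrak c_{k-1}$. Then $\mathfrak c_0=1$ and $\mathfrak c_{k\pm1}\le h_k^{\pm1}\mathfrak c_k$. So $\ell_{k+1}\le h_k\le\ell_k$ for $1\le k<n$, and (a) and (b) hold. Since $|E|/\mathcal N(h)\le h^k\ell_{k+1}\cdots\ell_n$ for every $k$, we also have
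\begin{equation}\label{frost}
|E\cap B|\la\prod_i\min(h,\ell_i).
\end{equation}
This gives (c) if $k=0$ or $\delta\ge h_k$.

If $\delta\le h\le h_k$, cover the relevant part of $Z$ by $O((h/\delta)^k)$ balls of radius $\delta$ and apply \eqref{frost} to each. The result is $h^k\prod_{i>k}\min(\delta,\ell_i)$, as required.

Finally let $\delta\le h_k\le h$. Each cube of side $h_k$ meeting $E$ carries measure about $h_k^k\ell_{k+1}\cdots\ell_n$. By \eqref{frost}, the number of these cubes that meet $B$ is $\la h_k^{-k}\prod_{i\le k}\min(h,\ell_i)$. Apply the previous case to each of them.
\end{proof}

\section{Tools: the kernel of a localised FIO}

\subsection{Frequency localisation}
Let $\lambda=2^t\le\Lambda$ be large in terms of $\eps$, let $10\eps\le\varrho\le1-10\eps$, and set
\[
\delta=\lambda^{-\varrho},\qquad\sigma=\lambda^{\varrho-1},\qquad R=\lambda^\eps .
\]
Thus $\lambda\delta\sigma=1$ and $\delta,\sigma\le R^{-10}$. We work in a cone and write $\xi=\xi_n(\omega,1)$. The index $\zeta=(\omega_\zeta,\zeta_n)$ runs over the $O(\sigma^{-n})$ points of $\sigma\Z^{n-1}\times\delta^{-1}\Z$ with $|\omega_\zeta|\le2$ and $\lambda/4\le\zeta_n\le4\lambda$.

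Fix a multiple $M$ of $4$ with $M\ge100n^2/\eps$. Let $\chi(u)=(n-|u|^2)_+^{M+1}$ on $\R^{n-1}$, and let $\chi_0\in C_0^\infty(-2,2)$ be positive on $[-1,1]$. Define
\[
\chi_\zeta(\xi)=(\lambda/\xi_n)^{n-1}\chi_0(\delta(\xi_n-\zeta_n))\,\chi((\omega-\omega_\zeta)/\sigma),
\]
which is a bump function on a ball of radius $O(1/\delta)$. Put
\[
F_\zeta f(x)=\int e^{\ii\varphi(x,\xi)}\chi_\zeta(\xi)\widehat f(\xi)\,d\xi=\int K_\zeta(x,y)f(y)\,dy,\qquad G_uf=\|(F_\zeta f)_\zeta\|_{\ell^u}.
\]
The phase of $K_\zeta$ is $\xi_n\Psi(x,\omega)$, where $\Psi=\varphi(x,(\omega,1))-y\cdot(\omega,1)$. By Euler's identity, the matrix $\partial_x(\Psi,\nabla_\omega\Psi)$ is uniformly invertible. We write $\mathbf n(x,\omega)=\nabla_x\varphi(x,(\omega,1))$.

\subsection{A definable majorant}
Fix $y$. Let $x$ range over a unit cube, and divide the $(x,\omega)$ region into closed cubes of side $R^{-1}$, called \emph{patches}. There are $\la1$ of them. On the triple of a given patch, replace $\Psi$ by a Taylor polynomial of degree $O(1/\eps)$, with error at most $\lambda^{-4n-1}$ in $C^1$. In the rest of this section $\Psi$ is this polynomial. The derivatives of $\nabla_x\Psi$ are bounded, and
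\begin{equation}\label{const}
\partial_x(\Psi,\nabla_\omega\Psi)=(\mathbf a,\mathbf A)+O(R^{-1}),
\end{equation}
where $(\mathbf a,\mathbf A):\R^n\to\R\times\R^{n-1}$ is constant and uniformly invertible.

Let $\beta_0$ be the $(2M+4)$-fold convolution power of $1_{[-1/4,1/4]}$, and let $\beta=\beta_0^{(M)}$. Then $\widehat\beta$ is even, integrable, non-negative, and positive on $[\frac18,8]$. By (D1), the function
\[
\cI(x,\omega,\mu)=\int\beta\big(\mu-\lambda\Psi(x,\omega+\sigma u)\big)\chi(u)\,du
\]
is definable, jointly with all its parameters.

As a function of $\mu$, $\cI$ is the $M$th derivative of a bounded function. The set where $|\cI|\ge\alpha$ consists of $O(1)$ intervals, and an $M$th finite difference bounds the length of each. Hence
\begin{equation}\label{thin}
|\{\mu:|\cI(x,\omega,\mu)|\ge\alpha\}|\lesssim\alpha^{-1/M}.
\end{equation}
Put $\alpha_0=\lambda^{-4n}$. For $\alpha_0\le\alpha\lesssim1$, define compact definable subsets of the patch by
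\[
H_\alpha=\{(x,\omega):|\cI(x,\omega,\mu)|\ge\alpha\text{ for some }|\mu|\le R/\sigma\},\qquad H=H_{\alpha_0}.
\]

The $\omega$-integral in $K_\zeta$ is $\sigma^{n-1}\widehat\beta(\xi_n/\lambda)^{-1}\int\cI(x,\omega_\zeta,\mu)e^{\ii\mu\xi_n/\lambda}d\mu$, up to the Taylor error. Integrating in $\xi_n$ gives, for every $M'$,
\[
\delta^n|K_\zeta(x,y)|\lesssim\alpha_0+\int|\cI(x,\omega_\zeta,\mu)|(1+\sigma|\mu|)^{-M'}d\mu .
\]
By \eqref{thin}, $|\cI|\ge\alpha_0$ on a set of measure $O(R)$, and the rest of the line contributes $O(\alpha_0^{1/2})$. Therefore, with $\alpha$ running over dyadic multiples of $\alpha_0$,
\begin{equation}\label{major}
\delta^n|K_\zeta(x,y)|\lesssim\lambda^{-2n}+R\sum_\alpha\alpha\,1_{H_\alpha}(x,\omega_\zeta).
\end{equation}

\subsection{Geometry of the level sets}
We first show that paths in $H$ are almost Legendrian.

\begin{lem}\label{path}
Let $(x,\omega,\mu)$ be a continuous path on which $|\cI|\ge\alpha_0$, with $(x,\omega)$ piecewise $C^1$ and in the patch. Let $L_x,L_\omega$ be the lengths of its projections, and $[\mu]$ the increment of $\mu$. Then
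\[
\Big|\int\nabla_x\Psi\cdot dx-\lambda^{-1}[\mu]\Big|\lesssim R(\lambda^{-1}+\sigma L_x+\delta L_\omega).
\]
\end{lem}

\begin{proof}
Consider a cell $|x-x_0|\le\delta$, $|\omega-\omega_0|\le\sigma$. In the variables $(x/\delta,\omega/\sigma)$, the function $\cI(x,\omega,v+\lambda\Psi(x,\omega_0))$ is bounded in $C^M$ on the cell, uniformly in $v$. This is seen by taking $\omega+\sigma u$ as the variable of integration and using $\lambda\delta\sigma=1$.

By polynomial interpolation, if this function reaches $\alpha_0$ in modulus, then it is $\gtrsim\alpha_0$ at a point of a fixed grid of mesh $R^{-1/(4n)}$. By \eqref{thin}, this happens only for $v$ in a set of measure $O(R)$. So along a path over the cell, the continuous function $\mu-\lambda\Psi(x,\omega_0)$ oscillates by $O(R)$.

Cut the given path into $O(1+L_x/\delta+L_\omega/\sigma)$ pieces of $x$-length at most $\delta$ and $\omega$-length at most $\sigma$. On each piece, the increment of $\lambda\Psi(x,\omega_0)$ is $\lambda\int\nabla_x\Psi\cdot dx+O(1)$. Now sum over the pieces.
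\end{proof}

\begin{prop}\label{geom}
The following hold uniformly in $y$ and in the patch.
\begin{itemize}
\item[(a)] There is a definable set $\mathcal L\subset H_\alpha$ with $\dim\mathcal L\le n-1$ and $H_\alpha\subset\mathcal L+B_{CR^2\delta}\times B_{CR^2\sigma}$.
\item[(b)] The $x$-projection of a definable subset of $H_\alpha$ of dimension at most $k$ is covered by $O(\sigma^{-k}\alpha^{-2})$ balls of radius $R^2\delta$.
\item[(c)] The $x$-projection of $H_\alpha$ is covered by $\la\alpha^{-2}$ balls of radius $\delta/\sigma$.
\item[(d)] Let $\delta\le\sigma$ and $\theta\ge R^2\sigma$, and let $x(u)$ be a definable $C^1$ curve with $|\dot x|\lesssim1$. The set of $u$ for which there is $(x',\omega)\in H$ with $|x'-x(u)|\le\delta$ and $|\mathbf n(x(u),\omega)\cdot\dot x(u)|>\theta$ has measure $O(R\delta/\theta)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Use the coordinates $(x/\delta,\omega/\sigma)$. It suffices to show that a compact definable $H'\subset H$ of dimension $d\ge n$ lies within $O(R^2)$ of a compact definable subset of smaller dimension, and then to iterate.

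Choose $\mu$ definably on $H'$, and let $\eta>0$ be a small constant. Apart from a set of smaller dimension, $H'$ is a union of $O(1)$ definable $C^2$ graphs over open subsets $V$ of coordinate $d$-planes. We may arrange that on each graph $\mu$ is continuous and the derivative is within $\eta$ of a bounded constant matrix. Let $\Pi$ be the graph of this matrix.

Suppose that $V$ contains a ball of radius $R^2$. Lift segments of length about $R^2$ and apply Lemma \ref{path}, with $|[\mu]|\le2R/\sigma$. By \eqref{const},
\[
|\mathbf av_x|\lesssim\eta+R^{-1}\qquad\text{for all unit vectors }v=(v_x,v_\omega)\in\Pi .
\]
Next lift the boundary of a parallelogram with sides about $R^2$, for which $[\mu]=0$. Lemma \ref{path} and Stokes' theorem give
\[
|v_\omega\cdot\mathbf Av'_x-v'_\omega\cdot\mathbf Av_x|\lesssim\eta+R^{-1}\qquad\text{for all unit vectors }v,v'\in\Pi .
\]
The last form is symplectic on the $(2n-2)$-dimensional space $\{\mathbf av_x=0\}$, where isotropic subspaces have dimension at most $n-1$. By compactness we have a contradiction when $\eta$ and $R^{-1}$ are small.

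So every point of $V$ is within $R^2$ of $\partial V$. Lifting a shortest segment, we see that every point of the graph is within $O(R^2)$ of its frontier. The frontier lies in $H'$ and has dimension less than $d$.

(b) By Lemma \ref{grid}, the $\omega$-projection is covered by $O(\sigma^{-k})$ cubes of side $\sigma$. Take points $(x_i,\omega_i)\in H_\alpha$, with corresponding $\mu_i$, such that the $\omega_i$ lie in one of these cubes and the $x_i$ are $R^2\delta$-separated. We must show that there are $O(\alpha^{-2})$ of them.

In $L^2(\widehat\beta(v)\,dv\,\sigma^{1-n}d\omega)$ consider the functions $e^{\ii v(\mu_i-\lambda\Psi(x_i,\omega))}\chi((\omega-\omega_i)/\sigma)$. They pair with the indicator of a fixed cube of side $O(\sigma)$ in $\omega$ to give $2\pi\cI(x_i,\omega_i,\mu_i)$. Their Gram matrix has entries
\[
2\pi\sigma^{1-n}\int\beta(\mu_i-\mu_j-\lambda\Delta(\omega))\,\chi\big(\tfrac{\omega-\omega_i}\sigma\big)\chi\big(\tfrac{\omega-\omega_j}\sigma\big)d\omega,\qquad\Delta=\Psi(x_i,\cdot)-\Psi(x_j,\cdot).
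\]
Let $i\ne j$. By \eqref{const}, either $|\Delta|\gtrsim|x_i-x_j|$ or $|\nabla\Delta|\gtrsim|x_i-x_j|$ on the whole cube. In the first case $\lambda|\Delta|\gtrsim R^2/\sigma$, so the entry vanishes. In the second, integration by parts with $\beta=\beta_0^{(M)}$ bounds it by $O((|x_i-x_j|/\delta)^{-n-1})$. Thus the Gram matrix is bounded on $\ell^2$, and $\sum_i|\cI(x_i,\omega_i,\mu_i)|^2\lesssim1$.

(c) Let $A$ be the $x$-projection and let $|I|=k$. By definable choice, $H_\alpha$ has a subset of dimension at most $k$ that projects onto $\pi_IA$. So (b) gives $|\pi_IA|\la\alpha^{-2}(\delta/\sigma)^k$, and Lemma \ref{grid} applies.

(d) The set in question is contained in the definable set obtained by requiring $|\nabla_x\Psi(x',\omega)\cdot\dot x|\ge\theta/2$ instead. On the latter choose $x',\omega,\mu$ definably. Apart from finitely many points, it splits into $O(1)$ intervals on which these functions are $C^1$, the coordinates of $x'-x$ and $\omega$ are monotone, and $\nabla_x\Psi\cdot\dot x$ has constant sign. For such an interval, of length $L$, Lemma \ref{path} gives $\theta L\lesssim R\delta+R\sigma L$. The last term is absorbed by the left hand side.
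\end{proof}

\section{Linear FIOs on a set of given shape}

Let $E$ have shape $\ell$. Write $\ell_i=2^{-s_i}$ and $\ell_i'=\max(\ell_i,\delta)$, and put
\[
D=\prod_{i\le n}\frac{\ell_i}{\ell_i'},\qquad\cG=\prod_{i\ge2}\frac1{\ell_i'},\qquad\cT=\max\Big(1,\frac\sigma\delta\Big)^{n-1},
\]
\[
\cB=\prod_{i<n}\frac{\ell_i'}\delta,\qquad\cP=\prod_{i<n}\max\Big(1,\frac{\sigma\ell_i}\delta\Big).
\]
With $b,c$ as in \eqref{bc}, define for every $p$
\[
W=\sigma^{-n/\min(2,p,q)}D^{1/q}\times\begin{cases}\cG^{1/2-1/q}\min(1,\cT/\cG)^b,&q\ge2,\\ \cP^{1/q-1/2}(\cB/\cP)^c,&q\le2.\end{cases}
\]
For $p\le2$ we have $W=2^{w(t,s)}$. For $p\ge2$ put $k(u)=\#\{i:s_i\le u\}$ and
\begin{equation}\label{wbar}
\bar w(t,s)=t\int_0^1\gamma(k(u\varrho t))\,du-\frac1q\sum_i(s_i-\varrho t)_+ .
\end{equation}
Observe that
\[
\log_2\cG=\int_0^{\varrho t}\big(n-\max(k(u),1)\big)du,\quad\log_2\cB=\int_0^{\varrho t}\min(k(u),n-1)\,du,\quad\cP\le\cB^{\tau/\varrho}.
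\]
Also $c\le\frac1q-\frac12$ when $q\le2\le p$. It follows that $W\le2^{\bar w}$ for $p\ge2$, except possibly in the range
\begin{equation}\label{exc}
p'<q<2,\qquad\varrho>\tfrac12 .
\end{equation}

\begin{prop}\label{linear}
If $f$ is supported in a ball of radius $O(1)$, then
\[
|E|^{1/q}\inf_EG_{p'}f\la\sigma^{n/p}\,W\|f\|_{L^q}.
\]
In the range \eqref{exc}, this also holds with $2^{\bar w}$ in place of $W$.
\end{prop}

Terms of $G_{p'}f$ that are pointwise $O(\|f\|_{L^q})$ are harmless, because $|E|\le D$. We drop them without comment.

\subsection{Estimates for $L^2$ and $L^\infty$ data}
Integration by parts shows that $F_\zeta F_\zeta^*$ has kernel $O(\delta^{-n}(1+|x-x'|/\delta)^{-n-1})$. By \eqref{frost}, every ball of radius $\delta$ meets $E$ in measure $\la D\delta^n$. Schur's test and the bounded overlap of the $\chi_\zeta$ then give
\begin{equation}\label{E1}
\|G_2f\|_{L^2(E)}\la D^{1/2}\|f\|_{L^2}.
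\end{equation}
We claim that
\begin{equation}\label{E2}
\|G_2f\|_{L^2(E)}\la(|E|\cG)^{1/2}\|f\|_{L^\infty},\qquad\|G_\infty f\|_{L^2(E)}\la(|E|\min(\cG,\cT))^{1/2}\|f\|_{L^\infty}.
\end{equation}

As in \cite{SSS}, split $\chi_\zeta$ into sectors of aperture $\varsigma=\min(\sigma,\lambda^{-1/2})$. Integrate by parts in $\omega$ or in $\xi_n$, with the original $\Psi$. We find that $K_\zeta(x,y)=O(\lambda^{-2n})$ unless
\[
|\Psi(x,\omega)|\le R\delta,\qquad|\nabla_\omega\Psi(x,\omega)|\le R/(\lambda\varsigma)
\]
at the centre $\omega$ of one of the $O((\sigma/\varsigma)^{n-1})$ sectors. For fixed $x$ and $\zeta$, these $y$ form a set of measure $\la\delta^n\cT$. Since $\|K_\zeta(x,\cdot)\|_{L^2}\lesssim\delta^{-n/2}$, we get $G_\infty f\la\cT^{1/2}\|f\|_{L^\infty}$.

Now let $x$ range over a cube of side $h\ge\delta$ with centre $x_0$, and let $\zeta$ be arbitrary. The same points $y$ satisfy $|\Psi(x_0,\omega)|\la h$ and $|\nabla_\omega\Psi(x_0,\omega)|\la h^{1/2}$ for some $\omega$ in an $h^{1/2}$-net. So they form a set of measure $\la h$.

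If $\delta\le h_1$, Lemma \ref{shape}(b) allows us to restrict $f$ to a set of measure $\la\ell_1$. Then \eqref{E1} gives the first bound in \eqref{E2}, because $D\ell_1=|E|\cG$. If $\delta>h_1$, then $\cG=\delta^{1-n}$. For each $x$, restrict $f$ to a set of measure $\la\delta$ and use $G_2f(x)\lesssim\delta^{-n/2}\|f\|_{L^2}$. This proves \eqref{E2}.

\subsection{Estimates for $L^1$ data}
Let $A_\alpha$ be the $x$-projection of $H_\alpha$. By Proposition \ref{geom}(a), it lies within $CR^2\delta$ of a definable set of dimension at most $n-1$. Apply Lemma \ref{shape}(c) with $h=1$. When $\delta<\sigma$, apply it also to the balls of Proposition \ref{geom}(c), with $h=\delta/\sigma$. This yields
\[
|E\cap A_\alpha|\la\delta^nD\cB\min(1,\alpha^{-2}\cP^{-1}).
\]
Together with \eqref{major}, we obtain
\begin{equation}\label{E3}
\|G_\infty f\|_{L^1(E)}\la D\cB\cP^{-1/2}\|f\|_{L^1}.
\end{equation}

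We estimate $G_1$ in a form that allows some directions to be removed. Give $E\times B_\delta$ the measure $dx\,dz/|B_\delta|$, and let $\nu$ be its image under $(x,z)\mapsto x+z$. Then $\nu$ has mass $|E|$ and density $\la D$. Let $\Omega$ be a measurable set of pairs $(x,\omega_\zeta)$, with fibres $\Omega^x$. For each $y$ and each patch put
\[
Y=\{x:(x',\omega_\zeta)\in H\text{ for some }|x'-x|\le\delta\text{ and some }\omega_\zeta\notin\Omega^x\}.
\]
We claim that
\begin{equation}\label{key}
\int_{E\times B_\delta}\sum_{\omega_\zeta\notin\Omega^{x+z}}|K_\zeta(x,y)|\,\frac{dx\,dz}{|B_\delta|}\la\sigma^{-n}\Big(D+\sup\frac{\sigma^{k/2}\,\nu(V\cap Y)}{(\delta^n|V|)^{1/2}}\Big).
\end{equation}
The supremum is over the patches, over $0\le k\le n-1$, and over $V=Z+B_{CR^2\delta}$, where $Z$ is a non-empty definable subset of the unit cube with $\dim Z\le k$.

To prove this, fix a patch and $\alpha$, and take $\mathcal L$ from Proposition \ref{geom}(a). Choose a generic translate of the grid of side $\sigma$ in the $\omega$-space. For each grid plane $L$ of dimension $k$, the set $\mathcal L\cap(\R^n\times L)$ then has dimension at most $k$. Let $V_L$ be the $CR^2\delta$-neighbourhood of its $x$-projection.

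If $(x,\omega_\zeta)\in H_\alpha$, then $\omega_\zeta$ is within $CR^2\sigma$ of the set of those $\omega$ that occur in $\mathcal L$ over $x+z+B_{CR^2\delta}$. Lemma \ref{grid}, applied to this set, gives
\[
\#\{\omega_\zeta\notin\Omega^{x+z}:(x,\omega_\zeta)\in H_\alpha\}\la\sum_L1_{V_L\cap Y}(x+z).
\]
Proposition \ref{geom}(b) gives $\alpha^2|V_L|\la\sigma^{-k}\delta^n$. There are $O(\sigma^{k+1-n})$ relevant planes of dimension $k$, and $O(\sigma^{-1})$ values of $\zeta_n$. So \eqref{key} follows from \eqref{major}.

By Lemma \ref{shape}(c), $\nu(V)\la D\delta^n\prod_{i\le k}\ell_i'/\delta$. Also $\nu(V)\la D|V|$. Hence
\begin{equation}\label{B0}
\frac{\sigma^k\nu(V)^2}{\delta^n|V|}\la D^2\prod_{i\le k}\frac{\sigma\ell_i'}\delta\le D^2\cP .
\end{equation}
Taking $\Omega=\emptyset$ in \eqref{key}, we conclude that
\begin{equation}\label{E4}
\|G_1f\|_{L^1(E)}\la\sigma^{-n}D\cP^{1/2}\|f\|_{L^1}.
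\end{equation}

\begin{proof}[Proof of the first part of Proposition \ref{linear}]
We use complex interpolation in mixed norm spaces. The cases $q=1,2,\infty$ are the evident limiting cases.

Let $q\ge2$ and $p\le2$. Interpolate the two bounds in \eqref{E2} to $G_u$, where $(1-\frac2q)(\frac12-\frac1u)=b$. Interpolate the result with \eqref{E1}, which holds for every $G_{u_0}$ with $u_0\ge2$. Since $0\le\frac12-\frac1{p'}-b\le\frac1q$, we can choose $u_0$ so as to obtain
\[
|E|^{-1/2}\|G_{p'}f\|_{L^2(E)}\la(D/|E|)^{1/q}\cG^{1/2-1/q}\min(1,\cT/\cG)^b\|f\|_{L^q}.
\]
For $q,p\ge2$, use the case $p=2$ and the inequality $G_{p'}f\lesssim\sigma^{n/p-n/2}G_2f$.

Let $q\le2$. Interpolate \eqref{E3} and \eqref{E4} to $G_u$, where $(\frac2q-1)(1-\frac1u)=c$. Interpolate the result with
\[
\|G_{u_0}f\|_{L^2(E)}\la\sigma^{-n(1/u_0-1/2)_+}D^{1/2}\|f\|_{L^2},\qquad(2-\tfrac2q)(\tfrac1{u_0}-\tfrac12)=\tfrac1{p'}-\tfrac1q+c .
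\]
The resulting power of $\sigma^{-n}$ is $\frac2q-1-c+(\frac1{p'}-\frac1q+c)_+=(\frac1q-\frac1p)_+$. Thus $\|G_{p'}f\|_{L^q(E)}\la\sigma^{n/p}W\|f\|_{L^q}$.
\end{proof}

\subsection{Removing tangential directions}
In the range \eqref{exc}, interpolation alone is not enough. We have $\delta\le\sigma$ there, and we use the following lemma.

\begin{lem}\label{tang}
Let $1\le l\le n-1$ and $R^2\sigma\le\theta\le R^2$. There is a set $\Omega$ with $\int\#\Omega^x\,d\nu\la\theta^l\sigma^{1-n}|E|$ such that, for all $y$, all patches and all $V$ in \eqref{key},
\[
\frac{\nu(V\cap Y)^2}{\delta^n|V|}\la\frac{D^2}\theta\prod_{i\ne l}\frac{\ell_i'}\delta .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{box} with $\eta=\lambda^{-2n}$. The discarded part has $\nu$-measure $\la D\delta^n$, and $|V|\gtrsim\delta^n$. So we may assume that $V$ is a box, with parametrisation $\Theta$ and sides $\kappa_i\ge\eta$. It lies within $O(\kappa_l)$ of a definable set $Z$ of dimension $l-1$. If $\kappa_l\le\delta$, the argument for \eqref{B0} gives the bound. Assume from now on that $\kappa_l>\delta$.

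For $x=\Theta(z)$, call $\omega$ \emph{tangential} to $V$ at $x$ if $|\mathbf n(x,\omega)\cdot\partial_i\Theta(z)|\le\theta$ for all $i\le l$. The map $\omega\mapsto\mathbf n/|\mathbf n|$ is uniformly locally bi-Lipschitz, and the vectors $\partial_i\Theta$ are uniformly independent. So there are $O(\theta^l\sigma^{1-n})$ tangential $\omega_\zeta$.

Fix dyadic numbers $\kappa,v$ and a cube $Q$ of the grid of side $\kappa$, with $\nu(Q)>0$. Consider the boxes with $\kappa\le\kappa_l<2\kappa$ and $v/2<|V\cap CQ|\le v$. A line parallel to the $z_i$-axis, $i\le l$, that meets $\Theta^{-1}(Q)$ spends length $\gtrsim\kappa$ in $\Theta^{-1}(CQ)$. Apply Proposition \ref{geom}(d) on these lines and use Fubini's theorem. For each $y$ and each patch, the set of $x\in V\cap Q$ for which some $(x',\omega)\in H$ has $|x'-x|\le\delta$ and $\omega$ non-tangential at $x$ has $\nu$-measure at most a number
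\[
X\la\frac{D\delta v}{\theta\kappa}.
\]

Start with $\Omega=\emptyset$. As long as there are a box of this kind, a point $y$ and a patch with
\[
\nu(V\cap Q\cap Y)>4(X\nu(Q))^{1/2},
\]
record the set $E_i=V\cap Q\cap Y$. Then add to $\Omega$ all pairs $(x,\omega_\zeta)$ with $x\in E_i$ and $\omega_\zeta$ tangential to $V$ at $x$.

A point of $E_i\cap E_{i'}$, $i<i'$, is placed in $E_{i'}$ by a direction that is not tangential to the $i$th box. Hence $\nu(E_i\cap E_{i'})\le X$. After $I$ steps, the sum $\Sigma=\sum_i\nu(E_i)$ satisfies, by the Cauchy--Schwarz inequality,
\[
\Sigma^2\le\nu(Q)(\Sigma+I^2X)\le\nu(Q)\Sigma+\Sigma^2/16 .
\]
So $\Sigma\le2\nu(Q)$. The process therefore stops, with $\int\#\Omega^xd\nu\lesssim\theta^l\sigma^{1-n}\nu(Q)$.

Take the union of these sets $\Omega$ over all $Q$ and over the $O(\log^2\lambda)$ pairs $(\kappa,v)$. It has the required size. Summing the stopping condition over the cubes $Q$ that meet $V$, by the Cauchy--Schwarz inequality, we get
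\[
\nu(V\cap Y)^2\la\frac{D\delta}{\theta\kappa}\,|V|\,\nu(Z+B_{C\kappa}).
\]
Finally, Lemma \ref{shape}(c) gives
\[
\frac\delta\kappa\,\nu(Z+B_{C\kappa})\la\min(\delta,\ell_l)\prod_{i\ne l}\ell_i=D\delta^n\prod_{i\ne l}\frac{\ell_i'}\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the second part of Proposition \ref{linear}]
Write $\ell_i'/\delta=\delta^{-e_i}$, so that $1\ge e_1\ge\dots\ge e_n\ge0$. Put $S=\sum_ie_i$ and $S(e)=\sum_i(e_i-e)_+$.

For $e_n\le e<e_1$, apply Lemma \ref{tang} with $l=\#\{i:e_i>e\}$ and $\theta=R^2\sigma^{1-e}$. The fibres of the resulting set $\Omega_e$ have $\nu$-average size $\la\sigma^{1-n+S(e)}$. We claim that, for $\Omega=\Omega_e$, the right hand side of \eqref{key} is
\begin{equation}\label{gain}
\la\sigma^{-n}D\,(\sigma/\delta)^{(S-e)/2}.
\end{equation}
If $\sum_{i\le k}e_i\le S-e$, this follows from \eqref{B0}, since $\sigma\delta^{-e_i}\le(\sigma/\delta)^{e_i}$. Otherwise $k\ge l$ and $S-e\le k-1+e_l$. Then Lemma \ref{tang} suffices, because $\delta\le\sigma$ and $e_l>e$ imply
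\[
\sigma^{k-1+e}\delta^{e_l-S}\le(\sigma/\delta)^{S-e}\sigma^{k-1+e_l-(S-e)}\le(\sigma/\delta)^{S-e}.
\]
For $e=e_n$ the first case always occurs, so \eqref{gain} then holds with $\Omega=\emptyset$.

Let $e$ decrease from $e_1$ to $e_n$ in $O(1/\eps)$ steps of size at most $\eps$. Use the set of all pairs at the start, the sets $\Omega_e$ in between, and the empty set at the end. Every pair $(x,\omega_\zeta)$ lies in some difference $\Omega_{e'}\setminus\Omega_e$ of consecutive sets. By Chebyshev's inequality, on at least half of $E\times B_\delta$ we have $\#\Omega_{e'}^{x+z}\la\sigma^{1-n+S(e')}$ for all $e'$.

On this half, restrict $(F_\zeta f(x))_\zeta$ to the indices with $\omega_\zeta\in\Omega_{e'}^{x+z}\setminus\Omega_e^{x+z}$. The restricted operator maps $L^1$ to $L^1(\ell^1)$ with the bound \eqref{gain}. By \eqref{E1} and H\"older's inequality, it maps $L^2$ to $L^2(\ell^u)$, $u\le2$, with norm $\la D^{1/2}\sigma^{(S(e)-n)(1/u-1/2)}$. Interpolating, we see that its norm from $L^q$ to $L^q(\ell^{p'})$ is
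\[
\la\sigma^{n/p-n/q}D^{1/q}(\sigma/\delta)^{(S-e)(1/q-1/2)}\sigma^{S(e)(1/p'-1/q)}.
\]

Put $\tilde k(u)=\#\{i:e_i>u\}$. The product of the last two factors is $\lambda$ raised to the power
\[
\int_0^e(\tilde k-1)\,\tau(\tfrac1q-\tfrac12)\,du+\int_e^1\tilde k\,\big[\tau(\tfrac1q-\tfrac12)+(\varrho-\tau)(\tfrac1q-\tfrac1{p'})\big]du .
\]
Here $\tilde k\le n-1$ on $(e,1)$, and $\tilde k(u)=k((1-u)\varrho t)$ almost everywhere. By \eqref{gamma} and \eqref{wbar}, the norm is $\la\sigma^{n/p}2^{\bar w}$. Summing over the steps completes the proof.
\end{proof}

\section{Global boundedness of multilinear FIOs}

From now on, $w$ stands for $\bar w$ whenever we deal with Theorem A or with the case $p\ge2$ of Theorem C. Decompose each $\xi_j$ smoothly into a bounded low frequency part, to which we assign $t_j=0$, and dyadic shells $|\xi_j|\thickapprox\lambda_j=2^{t_j}$. Let $\Lambda=2\max_j\lambda_j$. There are $O(\log^N\Lambda)$ pieces for each $\Lambda$, so it is enough to bound each piece by a fixed negative power of $\Lambda$.

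\begin{prop}\label{piece}
Suppose that such a piece satisfies $\|\partial_\xi^\alpha a(\cdot,\xi)\|_{L^p}\le C_\alpha\prod_j\lambda_j^{-\varrho_j|\alpha_j|}$, where $0\le\varrho_j\le1$. Then the norm of $T_a$ is $\la\sup_s2^{\sum_jw_j(t_j,s)}$, uniformly in the $\varrho_j$.
\end{prop}

\begin{proof}
We may assume $10\eps\le\varrho_j\le1-10\eps$. Indeed, moving $\varrho_j$ into this interval changes $w_j$ by $O(\eps t_j)$, and we shall use only a fixed number of derivatives of $a$. Splitting into cones and rotating, we arrive at the setting of Section 3 in each high frequency variable.

Take smooth partitions of unity, indexed by $\zeta_j$, whose members are supported where $\chi_{\zeta_j}\gtrsim1$. Divide each localised amplitude by $\prod_j\chi_{\zeta_j}$ and expand it in a Fourier series on cubes of side $C/\delta_j$. A low frequency variable has a single index, and $\sigma_j=\delta_j=1$. The exponentials translate the $f_j$ by amounts independent of $\zeta_j$. The coefficients decay in $L^p$ fast enough to be summed to the power $\min(1,r)$.

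We are thus reduced to $\sum_\zeta a_\zeta(x)\prod_jF_{\zeta_j}f_j(x)$ with $\|a_\zeta\|_{L^p}\le1$. By H\"older's inequality in $\zeta$ and in $x$, its $L^r$ norm is at most a constant times
\begin{equation}\label{red}
\Big\|\prod_j\sigma_j^{-n/p}\,G_{p'}f_j\Big\|_{L^q},\qquad\frac1q=\sum_j\frac1{q_j}.
\end{equation}

For a unit lattice cube $Q$ with centre $x_Q$, put
\[
\|f_j\|_Q=\sum_{v\in\Z^n}\langle v\rangle^{-n-1/2}\|f_j\|_{L^{q_j}(\mathbf t_j(x_Q)+v+[0,1]^n)}.
\]
The sequence $(\|f_j\|_Q)_Q$ has $\ell^{q_j}$ norm $O(\|f_j\|_{L^{q_j}})$. By H\"older's inequality in $Q$, it suffices to estimate \eqref{red} over one cube $Q$, assuming $\|f_j\|_Q=1$.

A low frequency kernel is $O(\langle y-\mathbf t_j(x)\rangle^{-n-1/2})$ by \cite[Lemma 4.1]{RS1}. For high frequencies, non-stationary phase gives the same bound for $\sum_\zeta|K_\zeta(x,y)|$ when $|y-\mathbf t_j(x)|\ge C$. These parts contribute $O(1)$ to $G_{p'}f_j$ on $Q$. Proposition \ref{linear} therefore gives, for all $j$ and every $E\subset Q$ of shape $(2^{-s_i})_i$,
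\[
|E|^{1/q_j}\inf_E\sigma_j^{-n/p}G_{p'}f_j\la2^{w_j(t_j,s)}.
\]

All the factors in \eqref{red} are $O(\Lambda^C)$ on $Q$. The set where their product is at most $1$ is harmless, as $w_j(t_j,0)\ge0$. The rest of $Q$ splits into $O(\log^N\Lambda)$ sets on which every factor is constant up to a factor $2$. In each of these sets that has positive measure, choose $E$ by Lemma \ref{shape}. Multiplying the last inequalities finishes the proof.
\end{proof}

\begin{proof}[Sufficiency in Theorems A and B]
By Proposition \ref{piece}, it suffices to show that
\[
\Sigma:=\sum_j(m_jt_j+w_j(t_j,s))\le-c_1\max_jt_j
\]
for some $c_1>0$, and then to take $\eps$ small. In Theorem B we may assume $s_n\le\max_jt_j$, since truncating $s$ there does not decrease any $w_j$. The bound then follows from homogeneity and compactness.

In Theorem A, each $\gamma_j$ is convex on $\{1,\dots,n-1\}$, so \eqref{condA} holds for all $k<n$. It holds for $k=n$ because $m_j<-\gamma_j(n)$. With $J(u)=\{j:\varrho_jt_j>u\}$, formula \eqref{wbar} gives
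\[
\Sigma=\sum_{\varrho_j=0}t_j(m_j+\gamma_j(n))+\int_0^\infty\Big[\sum_{j\in J(u)}\frac{m_j+\gamma_j(k(u))}{\varrho_j}-(n-k(u))\sum_{j\notin J(u)}\frac1{q_j}\Big]du .
\]
The integrand is never positive, and it is at most a negative constant whenever $J(u)\ne\emptyset$.
\end{proof}

\begin{proof}[Sufficiency in Theorem C]
Let $T=\max_jt_j$. Proposition \ref{piece} applies to $\Lambda^{-m}a$, with $\varrho_jt_j=\min(t_j,\varrho T)$.

For $\varrho=1$, $w$ is non-decreasing in $t$. It is also non-decreasing in $t$ when $\varrho t$ is held fixed. Indeed, the term containing $n(1-\varrho)t$ then grows at a rate at least $n/2$, while the terms containing $\tau t$ change at a rate at most $(n-1)/2$. So we may replace every $(t_j,\varrho_j)$ by $(T,\varrho)$. It remains to check that $\sum_jw_j(1,s)\le\Gamma$.

For $p\ge2$ this follows from \eqref{wbar} and the convexity of the $\gamma_j$. For $p\le2$ we may assume $s_n\le\varrho$. In this range $w_j$ is non-increasing in $s_1$ and non-decreasing in $s_n$. It is symmetric and concave in $s_2,\dots,s_{n-1}$, because $c\ge\frac1q-\frac12$ when $p,q\le2$. The maximum is therefore attained at a point $(0,u,\dots,u,\varrho)$.
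\end{proof}

\section{Sharpness of the orders}

\subsection{Linear examples}
Given $t\ge0$, $\varrho\in[0,1]$ and $s$, put $\delta=2^{-\varrho t}$, $\lambda=C_02^t$, $\sigma=(\lambda\delta)^{-1}$ and $\ell_i=2^{-s_i}$. Here $C_0$ is a large constant, and we keep the notation of Section 4. No parameter $\eps$ occurs in this section.

With $c_0$ small, let $E$ be the image of $\prod_i[-c_0\ell_i,c_0\ell_i]$ under
\[
z\mapsto\Big(z',\ z_n-\sum_{i<n}\frac{z_i^2}{2\ell_i}\Big).
\]
The derivative of this map is within $O(c_0)$ of the identity. So $E$ meets about $\cJ=\prod_i\ell_i'/\delta$ cubes of side $\delta$, each in measure $O(D\delta^n)$, and $|E|\thickapprox D\delta^n\cJ$.

A \emph{model phase} is $\varphi_0=\Xi(x)\cdot\xi-\psi(\xi)$. Here $\psi$ is homogeneous of degree one, $\Xi(x)=x$ for $|x|\ge1$, $\|D\Xi-\mathrm{Id}\|\le\frac1{10}$, and $\psi,\Xi$ obey uniform smooth bounds. An \emph{$\fm$-symbol} is a function $\fb$ with $|\partial^\alpha\fb|\le C_\alpha\delta^{|\alpha|}$ that is supported in $O(\fm)$ balls of radius $1/\delta$ inside a sector $|\xi|\thickapprox\mathbf e\cdot\xi\thickapprox\lambda$, where $\mathbf e$ is a fixed unit vector.

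\begin{prop}\label{ex}
When $w=\bar w$, assume that $t=0$ or that $s$ consists of $k$ zeros followed by $n-k$ entries $\varrho t$. Let $\mathcal X\subset E$ be $\delta$-separated, with $\#\mathcal X\gtrsim\cJ$. Then there are a model phase, a number $\fm\ge1$ and $f\in\mathcal S$ with $\|f\|_{L^q}\le1$ such that, for a fixed proportion of the points $x\in\mathcal X$, some $\fm$-symbol $\fb_x$ satisfies
\begin{equation}\label{lower}
\Big|\int e^{\ii\varphi_0(x,\xi)}\fb_x(\xi)\widehat f(\xi)\,d\xi\Big|\gtrsim(\fm\sigma^n)^{1/p}\,2^{w(t,s)}|E|^{-1/q}.
\end{equation}
\end{prop}

\begin{proof}
For $t=0$ the right hand side is comparable to $1$, and a bump function suffices. Let $t>0$. In this proof $\chi$ is a smooth bump with $0\le\chi\le1$, equal to $1$ on the unit ball and supported in its double.

\smallskip
\emph{Step 1: $q\ge2$.} Take $\varphi_0=x\cdot\xi-|\xi|$. Let $\zeta$ run over about $\sigma^{-n}$ points, $4/\delta$-separated, in a narrow sector about $\mathbf e_1$ with $|\zeta|\thickapprox\lambda$. For $x\in\mathcal X$ define
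\[
\widehat g_{x,\zeta}(\xi)=\delta^{n/2}e^{-\ii\varphi_0(x,\xi)}\chi(\delta(\xi-\zeta)).
\]
These functions have $L^2$ norm about $1$ and satisfy Bessel's inequality. Stationary phase on spheres, followed by radial integration by parts, gives for every $M'$
\[
|g_{x,\zeta}(y)|\lesssim(\delta^n\cT)^{-1/2}\big(1+\operatorname{dist}(x-y,\Sigma_\zeta)/\delta\big)^{-M'},
\]
where $\Sigma_\zeta$ is the cap of radius $O(\sigma)$ about $\zeta/|\zeta|$ on the unit sphere. Put $\Sigma=\bigcup_\zeta\Sigma_\zeta$. Then
\[
\sigma^n\sum_\zeta|g_{x,\zeta}(y)|^2\lesssim\delta^{-1}(1+\operatorname{dist}(x-y,\Sigma)/\delta)^{-2}.
\]
The $z_1$-curves of $E$ are transversal to $y+\Sigma$, and $O(\prod_{i\ge2}\ell_i'/\delta)$ of them come within $\delta$ of all of $E$. Hence $\sigma^n\sum_{x,\zeta}|g_{x,\zeta}|^2\lesssim\delta^{-n}/\cG$.

For each $x$ choose, independently and uniformly, a set of $\fm$ indices $\zeta$. Let $f_0$ be the sum of the chosen $g_{x,\zeta}$ with random signs. Then $\|f_0\|_{L^2}^2\lesssim\fm\cJ$ always, and
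\[
\mathbb E\|f_0\|_{L^2}^2\thickapprox\fm\cJ,\qquad\mathbb E\|f_0\|_{L^4}^4\lesssim\fm\cJ h^2,\qquad h^2:=\delta^{-n}(\fm/\cG+1/\cT).
\]
For $C$ large, some outcome therefore has $\|f_0\|_{L^2}^2-(Ch)^{-2}\|f_0\|_{L^4}^4\gtrsim\fm\cJ$. The function $f=f_01_{\{|f_0|\le Ch\}}$ satisfies
\[
\langle f,f_0\rangle\gtrsim\fm\cJ,\qquad\|f\|_{L^q}\lesssim h^{1-2/q}(\fm\cJ)^{1/q},
\]
and we may approximate it by a test function with the same bounds. By Bessel's inequality, $|\langle f,g_{x,\zeta}\rangle|\gtrsim1$ for a fixed proportion of the chosen pairs.

Take $\fb_x=\sum_\zeta c_{x,\zeta}\chi(\delta(\xi-\zeta))$, summed over the chosen $\zeta$, with suitable unimodular coefficients. The integral in \eqref{lower} is then $\gtrsim\fm\delta^{-n/2}$ for a fixed proportion of the $x$. After normalising $f$, we have \eqref{lower} with $2^w$ replaced by
\[
\sigma^{-n/p}D^{1/q}\,\fm^{1/p'-1/q}\min(\cG/\fm,\cT)^{1/2-1/q}.
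\]
Note that $\cG/\cT\le\sigma^{1-n}$. Choose $\fm\thickapprox\sigma^{-n}$ if $p\ge2$, $\fm\thickapprox\max(1,\cG/\cT)$ if $2\le p'\le q$, and $\fm=1$ if $p'\ge q$. In each case the last expression is comparable to $W$, which is comparable to $2^w$.

\smallskip
\emph{Step 2: $q\le2$.} Let $\kappa_i\in[0,1]$ for $i<n$. Take $\Xi(x)=x$, and $\psi=\sum_{i<n}\kappa_i\xi_i^2/(2\xi_n)$ on the cone $|\xi_i|\le3\xi_n$. Put
\[
X(u)=\Big(\kappa_1u_1,\dots,\kappa_{n-1}u_{n-1},-\tfrac12\sum_i\kappa_iu_i^2\Big),\qquad\theta_i=\max\big(\sigma,\min(1,\delta/\kappa_i)\big).
\]
If $x=X(u)+z$, with $|u_i|\le1$ and $|z|\lesssim\delta$, then
\[
\varphi_0(x,\xi)=z\cdot\xi-\tfrac12\xi_n\sum_i\kappa_i(\omega_i-u_i)^2 .
\]
Let $I=\{i:\kappa_i\ge C_1\delta/\sigma\}$ with $C_1$ large. For the present step take $\kappa_i=\ell_i$, so that $\prod_i\theta_i=\cP/\cB$.

We use two functions. The first is given by
\[
\widehat f(\xi)=\chi(4(\xi_n/\lambda-1))\prod_{i<n}\chi(\xi_i/8\lambda),\qquad\text{with }\fm=\sigma^{-n}\cP/\cB .
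\]
For the second, replace the first factor by $\chi(\delta(\xi_n-\lambda))$ and the $i$th factor, for $i\notin I$, by $\sum_{|l|\le4/\theta_i}\chi(\delta(\xi_i-l\lambda\theta_i))$; here $\fm=1$. In both cases
\[
\|f\|_{L^q}\lesssim(\fm\delta^{-n}\cB/\cP)^{1/q'}.
\]
For the second function we assume $q>1$ and use the $L^q$ norm of the Dirichlet kernel. Define
\[
\fb_x(\xi)=e^{-\ii z\cdot\xi}\,\widehat f(\xi)\prod_{i<n}\chi\Big(\frac{\omega_i-u_i}{\theta_i}\Big)\prod_{i\notin I}e^{\ii\xi_n\kappa_i(\omega_i-u_i)^2/2}.
\]
This is an $\fm$-symbol, since $\kappa_i\theta_i\lesssim\delta$ and $\kappa_i/\lambda\lesssim\delta^2$ for $i\notin I$.

The only oscillation left in \eqref{lower} is in the variables $\omega_i$, $i\in I$, on which $\widehat f$ does not depend on the support of $\fb_x$. Each of them gives a Fresnel integral $e^{-\ii\pi/4}(2\pi/\xi_n\kappa_i)^{1/2}(1+O(C_1^{-1}))$. So the integral in \eqref{lower} has size $\fm\delta^{-n}\cP^{-1/2}$.

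To reach all of $E$, add the $O(\ell_n'/\delta)$ translates of $f$ by $l\delta\mathbf e_n$, $|l|\le\ell_n/\delta$, with random signs. Since $q\le2$, the mean of the $q$th power of the norm of the sum is at most a constant times the sum of the $q$th powers. By symmetry, each lower bound for one translate persists for the sum with probability at least $\frac12$. So some choice of signs keeps both the norm bound and a quarter of the lower bounds. We obtain \eqref{lower} with $2^w$ replaced by
\[
\sigma^{-n/p}D^{1/q}\,\fm^{1/q-1/p}(\cB/\cP)^{2/q-1}\cP^{1/q-1/2}.
\]
For $p\le2$ this is comparable to $W$, if we use the first function when $q\le p$ and the second when $q>p$. For $w=\bar w$, the first function realises the first entry of the maximum in \eqref{gamma}.

\smallskip
\emph{Step 3: the second entry in \eqref{gamma}.} We may assume $k\ge1$. If $k=n$ take $\Xi(x)=x$. Otherwise take $\Xi(x)=x+\frac12\sum_{i\le k}x_i^2\,\mathbf e_n$ near $E$, cut off at distance $O(c_0)$. Then $\Xi(E)$ is within $O(\delta)$ of $[-c_0,c_0]^k\times\{0\}$.

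Use the first function of Step 2, with $\mathbf e_k$ in the role of $\mathbf e_n$, with $\kappa_i=1$ for $i<k$ and $\kappa_i=0$ for $i>k$. Put $\theta=\max(\sigma,\delta)$ and $\cP'=(\theta/\delta)^{k-1}$. Add with random signs its translates by the points
\[
(y',y_k,0)\in(\theta\Z)^{k-1}\times\delta\Z\times\{0\},\qquad|y'|_\infty\le\tfrac12,\quad|y_k|\le n .
\]
There are about $\delta^{-k}/\cP'$ of them, so the sum has $L^q$ norm $O(\lambda^{n/q'}(\delta^{-k}/\cP')^{1/q})$.

For each $x$ and each $y'$ there is a $y_k$ with $\Xi(x)-(y',y_k,0)=X(u)+O(\delta)$, where $u_i=\Xi(x)_i-y_i$ for $i<k$ and $u_i=0$ for $i>k$. The corresponding symbol of Step 2 gives an integral of size $\lambda^n\theta^{k-1}\cP'^{-1/2}$. As before, a quarter of these lower bounds persist for some choice of signs.

For fixed $x$, these symbols have boundedly overlapping supports, and there are about $\theta^{1-k}$ of them. Adding them with unimodular coefficients gives a $\sigma^{-n}$-symbol whose integral is $\gtrsim\lambda^n\cP'^{-1/2}$, for a fixed proportion of the $x$. After normalisation the lower bound is $\sigma^{-n/q}\cP'^{1/q-1/2}|E|^{-1/q}$. Since $\cP'\thickapprox2^{(k-1)\tau t}$, this is the required one.
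\end{proof}

\subsection{Construction of unbounded operators}
Fix $(t_1,\dots,t_N)\ne0$ and $s$ such that Proposition \ref{ex} applies for every $j$. Put $\Sigma=\sum_j(m_jt_j+w_j(t_j,s))$.

We first make the $N$ lower bounds hold on a common set. A subset of $E$ of measure $\gtrsim|E|$ has measure $\gtrsim D\delta^n$ in $\gtrsim\cJ$ cubes of side $\delta$. Choose separated points in a fixed proportion of these cubes as $\mathcal X$. If \eqref{lower} holds at $x$, it holds at any $x'$ in the same cube with the $\fm$-symbol $\fb_xe^{\ii(\varphi_0(x,\cdot)-\varphi_0(x',\cdot))}$. Applying this for $j=1,\dots,N$ in turn, we find $E'\subset E$ with $|E'|\gtrsim|E|$ on which \eqref{lower} holds for all $j$. Denote the data by $\varphi_{0,j}$, $\fm_j$, $f_{0,j}$, $\fb_{j,x}$, and the axis of the $j$th sector by $\mathbf e^j$.

Next we spread the frequency supports. Let $v=(v_1,\dots,v_N)$ run over the points with $v_j\in\sigma_j\Z^n$ and $|v_j|\le c_2$, where $c_2$ is small. There are about $\prod_j\sigma_j^{-n}$ of them. Put $A_{v_j}\xi=\xi+(\mathbf e^j\cdot\xi)v_j$. For widely separated points $x_v$ define
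\begin{align*}
\varphi_j(x,\xi)&=x\cdot\xi+\sum_v\chi\Big(\frac{x-x_v}{C_2}\Big)\big[\varphi_{0,j}(x-x_v,A_{v_j}\xi)-(x-x_v)\cdot\xi\big],\\
a(x,\xi)&=|E|^{-1/p}\prod_j\lambda_j^{m_j}\fm_j^{-1/p}\ \sum_v1_{E'}(x-x_v)\prod_j\fb_{j,x-x_v}(A_{v_j}\xi_j),\\
f_j(y)&=\sum_vf_{0,j}\big(A_{v_j}^{-T}(y-x_v)\big).
\end{align*}
For $c_2$ small and $C_2$ large, the mixed Hessian of $\varphi_j$ is within $\frac12$ of the identity, and $\varphi_j\in\Phi^2$ with uniform bounds.

For fixed $\xi_j$ in the relevant sector, the points $A_{v_j}\xi_j$ are separated by $\gtrsim1/\delta_j$. So only $O(\fm_j)$ of them lie in the support of a given $\fb_{j,x}$. It follows that $a\in L^p_\Pi S^{\mathbf m}_{\boldsymbol\varrho}(n,N)$ with uniform bounds. The interactions between different $v$ tend to zero as the $x_v$ move apart. Thus \eqref{lower} gives
\begin{equation}\label{ratio}
\|T_a(f_1,\dots,f_N)\|_{L^r}\gtrsim2^\Sigma\prod_j\|f_j\|_{L^{q_j}}.
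\end{equation}

Finally, repeat the construction for $(\iota t,\iota s)$, where $\iota\to\infty$ so fast that the frequency supports of the amplitudes are disjoint. Choose all the points $x_v$ successively, each so far from the previous ones that all interactions remain negligible. This produces a single amplitude in the class and a single family of phases, for which the $\iota$th block of inputs satisfies \eqref{ratio} with $2^{\iota\Sigma}$.

If $\Sigma>0$, the operator is unbounded. If $\Sigma=0$ and $p<\infty$, normalise the inputs of each block and add the first $I$ blocks. The output has norm $\gtrsim I^{1/r}$, while the product of the norms of the inputs is $O(I^{1/r-1/p})$. So the operator is unbounded in this case too.

\begin{proof}[Necessity in Theorems A, B and C]
For Theorem B this is what we have just shown.

For Theorem A, take $s=0$, $t_j=1$ and the other $t_i=0$; then $\Sigma=m_j+\gamma_j(n)$. Next take $t_j=1/\varrho_j$ for $j\in J$ and $t_j=0$ otherwise, with $s$ consisting of $k$ zeros followed by ones. Then $\Sigma$ is the difference of the two sides of \eqref{condA}.

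For Theorem C, take all $t_j=1$, a point $s$ at which $\Gamma$ is attained, and any $m_j$ with sum $m$. All the frequencies in a block are then comparable, so the amplitude belongs to $L^pS^m_\varrho(n,N)$, and $\Sigma=m+\Gamma$.
\end{proof}

\end{document}
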